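# A linear light cone from translation invariance for Bose–Hubbard Hamiltonians out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension $D\ge2$, the known light cones for general non-stationary states of lattice bosons at positive density grow faster than linearly in time. Kuwahara and Lemm asked whether the speed of propagation is finite. They showed that translation invariance and an on-site repulsion $n^p$ with $p>D+1$ can lower the exponent, though not to one. We prove that translation invariance gives a linear light cone for signals as soon as the initial state contains some local randomness. This holds in every dimension and for every on-site interaction, including the standard Bose–Hubbard model. It covers thermal Mott states, and any translation-invariant state of finite density prepared with independent defects at an arbitrarily small rate. A local operation changes expectations at distance $R$ and time $t$ by at most $C(t/R)^{1/2}$. With repulsion $n^p$, the exponent improves to $p/2$, up to a logarithm. The proof bounds the flow of information through a surface, and does not need to exclude boson accumulation. Examples show that, in the class of Hamiltonians we treat, the underlying bounds are optimal up to a logarithm and the linear cone fails both without randomness and in trace norm.

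## 1 Introduction

A Lieb–Robinson bound (LRB) limits how far the effect of a local operation travels in a given time. For a quantum spin system, and local observables $O,\tilde O$ at distance $R$, it reads [1]

$$
\|[O(t),\tilde O]\|\le C\|O\|\|\tilde O\|\,e^{-c(R-vt)} .
$$

The velocity $v$ is set by the norm of the local terms of the Hamiltonian. For lattice bosons these terms are unbounded, so a useful bound has to refer to a state.

### 1.1 Bosonic propagation bounds

Consider the Hamiltonian

$$
H=J\sum_{x\sim y}(b_x^\dagger b_y+b_y^\dagger b_x)+\sum_x w(n_x) \tag{1.1}
$$

on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^D$. The standard Bose–Hubbard model has $w(n)=\frac U2n(n-1)$.

Linear or nearly linear light cones are known when the particles start in a restricted region or the signal must cross an empty one [3, 4]. They are also known for stationary states and in one dimension [5, 6].

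For general states of bounded density, Kuwahara, Vu and Saito [7] proved the cone $R\sim t^D$, up to logarithms. They also gave a time-dependent protocol that attains it by gathering bosons on a line. Elgart and Lemm [8] recently found a shorter proof of this cone; see also the review [9].

Kuwahara and Lemm [2] studied translation-invariant systems with $w(n)\sim n^p$. For $p>D+1$ they bounded $|\mathrm{tr}(\rho[O(t),\tilde O])|$ with a velocity $t^{D/(p-D-1)}$. This velocity still grows with time, and the standard case $p=2$ is not covered. Their Question 1 is the following.

*Question.* Is the speed of information propagation finite for (1.1), started from a state of bounded density?

They also asked whether the expectation of the commutator and its trace norm really obey different light cones.

As is customary when the tails are polynomial [10, 11], we call a light cone *linear* if for every $\varepsilon>0$ there is a velocity $v$, independent of $L$ and $t$, such that the signal is at most $\varepsilon$ for $R\ge vt$. In this sense we answer the Question affirmatively for the expectation of the commutator, for a broad class of mixed states far from equilibrium.

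### 1.2 Statement of result

Let $\rho=\rho_0^{\otimes\Lambda}$ be a product state, and let $\tilde O$ be a bounded operator supported in a cube $X$ of side $\ell$. Set

$$
\kappa(\tilde O)=\inf\big\{\|G\|:\ [\tilde O,\rho_X]=\rho_X^{1/2}G\rho_X^{1/2}\big\}.
$$

The main example is the thermal Mott state $\rho_0\propto e^{-\beta(U_0n(n-1)/2-\mu n)}$, with $U_0>0$ and any $\beta\in(0,\infty)$. For this state $\kappa(\tilde O)$ is finite whenever $\tilde O$ has finitely many nonzero matrix elements in the occupation basis.

**Theorem 1.1 (Product states).** *Let $H$ be given by (1.1), with any $D\ge1$ and any $w:\mathbb N\to\mathbb R$. Assume that $\bar n=\mathrm{tr}(\rho_0n)<\infty$. Let $O$ be any bounded operator supported on the sites at distance at least $R\ge\ell$ from $X$.*

*(I) There is $C=C(D,\ell)$ such that, for all $t\ge0$,*

$$
|\mathrm{tr}(\rho[O(t),\tilde O])|\le C\kappa(\tilde O)\|O\|\left(\frac{|J|(\bar n+1)t}{R}\right)^{1/2}.
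$$

*(II) Suppose that $w(n)\ge c_1n^p-c_2$ with $p>1$ and $c_1>0$, and that $\mathrm{tr}(\rho_0w(n))<\infty$. Then there is $C$, independent of $L,R,t,O,\tilde O$, such that for $t\ge1$,*

$$
|\mathrm{tr}(\rho[O(t),\tilde O])|\le C\kappa(\tilde O)\|O\|\left(\frac tR\log\Big(2+\frac Rt\Big)\right)^{p/2}.
$$

*(III) If $\rho_0$ has trivial kernel, the light cone is linear for every bounded $\tilde O$. That is, for each $\varepsilon>0$ there is $v$, independent of $L$, $t$ and $O$, such that $|\mathrm{tr}(\rho[O(t),\tilde O])|\le\varepsilon\|O\|$ whenever $R\ge vt$.*

The product structure is not essential. Let $\omega$ be any translation-invariant state, and let $\Phi$ be any quantum channel on one site, for example the removal of a boson. Apply $\Phi$ independently at each site with probability $\delta\in(0,1)$. Call the resulting state $\rho$, and its density $\bar n$. Let $\rho^1$ and $\rho^0$ be the states conditioned on $\Phi$ having been applied, or not applied, at the origin.

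**Theorem 1.2 (Arbitrary states with defects).** *For $H$ as in (1.1) and every bounded $O$ supported at distance at least $R\ge1$ from the origin,*

$$
\big|\mathrm{tr}\big((\rho^1-\rho^0)O(t)\big)\big|\le4\|O\|\left(\frac{D|J|(2\bar n+1)}{\delta(1-\delta)}\,\frac tR\right)^{1/2}.
$$

We compare these statements with earlier ones.

- The cone is linear, without logarithmic corrections. To our knowledge, this is the first linear cone for (1.1) in $D\ge2$ that applies to a quench at positive density.
- No repulsion is needed. In (I), (III) and Theorem 1.2, the interaction may be attractive, and $J$ and $w$ may depend on time.
- The observable $O$ may act on the entire exterior of the cone, and the constants do not depend on the size of its support.
- Without translation invariance, the bounds hold on average over the position of the sender (Theorems 2.3 and 2.4). In a state with local randomness, a fast channel such as that of [7] can therefore serve only a small fraction of the sites.

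### 1.3 Discussion

The proofs in [2, 7, 8] control the largest occupation numbers that a signal can meet. We instead count how much information can leave a cube of side $R$.

Regard the randomness at each site as an independent message. We show that the information leaving the cube by time $t$ is at most of order $R^{D-1}t$. This estimate involves only the *mean* occupation on the surface, which particle conservation controls. The $R^D$ messages inside the cube share this budget. By translation invariance each has the same chance of travelling far, so each gets a share of order $t/R$. Bosons may well accumulate on lines, but such lines cannot carry everybody's message.

Several ingredients have precedents. Bounds on entangling and communication rates by boundary terms go back to [12, 13, 14]. Our Lemma 4.1 is a state-dependent form of the Schmidt-basis computation used there for product interactions. For part (II) we use the small incremental mixing theorem, conjectured in [15] and proved in [16, 17]. Entanglement rates were used to bound routing times in [18], and were related to the speed of extensive information in [19]. The step we believe to be new is to turn such a rate bound into an LRB for a single local operation.

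The result has three limitations. It does not cover the perfectly pure Mott state, since the velocity in Theorem 1.2 diverges as $\delta\to0$. It does not bound the trace norm $\|\rho[O(t),\tilde O]\|_1$. Its tail is a power of $t/R$, not a function of $R-vt$. Appendix A shows that none of these can be removed under the hypotheses of our general theorems, which allow time-dependent interactions. For the static standard model, all three questions remain open.

### 1.4 Organization of the paper

Section 2 states the general results, Theorems 2.3 and 2.4, and deduces Theorems 1.1 and 1.2. Section 3 reduces the general results to two bounds on the information leaving a cube. These are proved in Sections 4 and 5. Section 6 concludes, and Appendix A contains the examples.

## 2 Setup and main results

### 2.1 Notation

Let $L\ge3$. Distances on $\Lambda$ are measured in the maximum norm, and $X[r]$ is the set of sites within distance $r$ of $X$. A cube of side $R$ is a translate of $\{1,\dots,R\}^D$. We write $\partial A$ for the set of bonds with exactly one endpoint in $A$, and $n_A=\sum_{x\in A}n_x$. The restriction of a state $\sigma$ to a set $B$ is $\sigma_B$. We write $S(\cdot)$ for the entropy and $S(\cdot\|\cdot)$ for the relative entropy, with natural logarithms.

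Let $M$ be a random variable with finitely many values and law $\pi$. Let $\sigma_m$ be states with average $\sigma=\sum_m\pi_m\sigma_m$. The Holevo information about $M$ in the set $B$ is

$$
I(M:B)=\sum_m\pi_m\,S(\sigma_{m,B}\|\sigma_B).
$$

In finite dimensions it equals $S(\sigma_B)-\sum_m\pi_mS(\sigma_{m,B})$. We use four standard facts.

**(F1)** $I(M:B)$ does not increase when a channel is applied to $B$. In particular it is monotone in $B$.

**(F2)** If $M_1,\dots,M_N$ are independent, then $\sum_jI(M_j:B)\le I(M_1\dots M_N:B)$. Indeed, by the chain rule and independence, the right side equals $\sum_jI(M_j:BM_1\dots M_{j-1})$.

**(F3)** If $M$ takes the values $1,0$ with probabilities $\delta,1-\delta$, Pinsker's inequality gives

$$
I(M:B)\ge\tfrac12\delta(1-\delta)\|\sigma_{1,B}-\sigma_{0,B}\|_1^2 .
$$

**(F4)** For fixed $\pi$, $I(M:B)$ is continuous in the states $\sigma_m$ in trace norm, also in infinite dimensions. This is the Alicki–Fannes inequality; see [20].

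### 2.2 Assumptions on the Hamiltonian and the initial state

**Assumption 2.1.** The Hamiltonian is

$$
H(t)=\sum_{x\sim y}J_{xy}(t)(b_x^\dagger b_y+b_y^\dagger b_x)+W(t),\qquad W(t)=\sum_{\operatorname{diam}Z\le k}w_Z\big(t,(n_z)_{z\in Z}\big),
$$

with $|J_{xy}(t)|\le\bar J$. All coefficients are real and piecewise continuous in $t$. There is no bound on $w_Z$. The case $k=0$ is that of on-site interactions.

Since $H(t)$ conserves $n_\Lambda$, its propagator is defined sector by sector.

**Definition 2.2 (Noisy preparation).** Let $\omega$ be any state. Let $X_j$ be disjoint sets, each contained in a cube of side $\ell$. Let $M_j$ be independent random variables with finitely many values, and for each value $m$ let $\Phi_{j,m}$ be a channel on $X_j$. The system is prepared in the random state $\big(\prod_j\Phi_{j,M_j}\big)(\omega)$. We write $\rho$ for its average and $\rho(t)$ for the evolved average. We set

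$$
\chi_j(R,t)=I\big(M_j:\{y:\operatorname{dist}(y,X_j)\ge R\}\big),
$$

evaluated in the states at time $t$.

Thus $\chi_j$ is the information about the $j$-th local operation that is available at distance $R$, when the other operations are unknown.

### 2.3 Statement of main results

Neither theorem assumes a symmetry.

**Theorem 2.3 (Linear cone from the density).** *Let $k=0$ and $\bar n=\mathrm{tr}(\rho n_\Lambda)/|\Lambda|$. For all $t\ge0$ and integers $R\ge\ell$,*

$$
\frac1{|\Lambda|}\sum_j\chi_j(R,t)\le8D\ell^D\,\bar J(2\bar n+1)\,\frac tR .
$$

**Theorem 2.4 (Faster decay from moments).** *Let $k\ge0$, $p>1$ and $t\ge1$. Suppose that*

$$
\frac1{|\Lambda|}\sum_x\mathrm{tr}\big(\rho(s)(1+n_x)^p\big)\le C_p\qquad\text{for }0\le s\le t. \tag{2.1}
$$

*There are $C$ and $v_0$, depending only on $D,\bar J,k,\ell,p,C_p$, such that for integers $R\ge v_0t$,*

$$
\frac1{|\Lambda|}\sum_j\chi_j(R,t)\le C\left(\frac tR\log\frac Rt\right)^p .
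$$

### 2.4 Proof of Theorems 1.1 and 1.2 assuming Theorems 2.3 and 2.4

Since distances are integers, we may take $R$ to be an integer.

For Theorem 1.2, let the $X_j$ be the single sites, and let $M_j$ record whether $\Phi$ was applied. By translation invariance all $\chi_j$ are equal. Theorem 2.3 with $\ell=1$ and (F3) give the claim.

For Theorem 1.1, let $\xi$ be a traceless self-adjoint operator on $X$ with $-\rho_X\le\xi\le\rho_X$. Choose $\lfloor L/\ell\rfloor^D\ge|\Lambda|/(2\ell)^D$ disjoint translates $X_j$ of $X$. Take $\omega=\rho$, and let the $M_j$ be independent fair signs. Let $\Phi_{j,\pm}$ replace the state on $X_j$ by the translate of $\rho_X\pm\xi$.

The average of this noisy preparation is exactly $\rho$. Conditioned on $M_j=\pm$, the state is a translate of $(\rho_X\pm\xi)\otimes\rho_{X^c}$. Hence all $\chi_j$ have a common value $\chi$, and (F3) gives

$$
\big|\mathrm{tr}\big((\xi\otimes\rho_{X^c})O(t)\big)\big|\le\|O\|\sqrt{2\chi},\qquad\chi\le\frac{(2\ell)^D}{|\Lambda|}\sum_j\chi_j . \tag{2.2}
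$$

Now

$$
\mathrm{tr}(\rho[O(t),\tilde O])=\mathrm{tr}\big(([\tilde O,\rho_X]\otimes\rho_{X^c})O(t)\big).
$$

If $[\tilde O,\rho_X]=\rho_X^{1/2}G\rho_X^{1/2}$, then the real and imaginary parts of $[\tilde O,\rho_X]/\|G\|$ are admissible choices of $\xi$. So (I) follows from (2.2) and Theorem 2.3.

For (II) we verify (2.1) by energy conservation, as in [2]. The hopping term lies between $\pm2D|J|n_\Lambda$. Therefore

$$
\mathrm{tr}(\rho(s)W)\le\mathrm{tr}(\rho W)+4D|J|\bar n|\Lambda|,
$$

and the lower bound on $w$ yields (2.1) for all times. We apply Theorem 2.4 when $R\ge v_0t$, and the trivial bound $\chi\le\log2$ otherwise.

For (III), let $P_N$ project onto the first $N$ vectors of an eigenbasis of $\rho_X$, and put $\tilde O_N=P_N\tilde OP_N$. Then $\kappa(\tilde O_N)<\infty$. Since $\tilde O_N$ and its adjoint converge strongly, $\|[\tilde O-\tilde O_N,\rho_X]\|_1\to0$. Choose $N$ so that this norm is at most $\varepsilon/2$, and apply (I) to $\tilde O_N$. ∎

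### 2.5 Linear growth of entanglement

The rate estimate behind Theorem 2.3 has a consequence that needs no randomness.

**Proposition 2.5.** *Let $H$ be given by (1.1). Let $\rho$ be a translation-invariant state with bounded total particle number and density $\bar n$, for instance a pure Mott state. For every $A\subset\Lambda$,*

$$
|S(\rho(t)_A)-S(\rho_A)|\le2|J|(2\bar n+1)\,|\partial A|\,t .
$$

This is inequality (4.3) below, combined with $\mathrm{tr}(\rho(s)n_x)=\bar n$.

## 3 Proof strategy for Theorems 2.3 and 2.4

### 3.1 Reduction to finite dimensions

We may assume $R\le L/2$, since otherwise no site is at distance $R$.

Call a state *finite* if it is supported in $\{n_\Lambda\le N\}$ for some $N$. Let $P$ be the corresponding projection, and consider the channel

$$
\sigma\mapsto P\sigma P+\mathrm{tr}((1-P)\sigma)\,|0\rangle\langle0| .
$$

It produces finite states and commutes with the dynamics. It does not increase the expectation of any increasing function of $n_x$. As $N\to\infty$, its output converges to $\sigma$ in trace norm.

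We prove Theorems 3.1 and 3.2 below for ensembles of finite states. By (F4) they then hold for all ensembles.

### 3.2 The information leaving a set, and how it implies Theorem 2.3

A subscript on $I$ indicates the time.

**Theorem 3.1.** *Let $k=0$. For every $A\subset\Lambda$ and every ensemble of initial states with average $\rho$,*

$$
I(M:A^c)_t\le I(M:A^c)_0+4\bar J\int_0^t\sum_{\{x,y\}\in\partial A}\mathrm{tr}\big(\rho(s)(n_x+n_y+1)\big)\,ds .
$$

*Proof of Theorem 2.3 assuming Theorem 3.1.* For a cube $A$ of side $R$, let $M_A$ be the tuple of those $M_j$ with $X_j\subset A$. The corresponding channels act inside $A$ and preserve the trace. Hence $I(M_A:A^c)_0=0$.

If $X_j\subset A$, every site at distance at least $R$ from $X_j$ lies in $A^c$. So (F1) and (F2) give

$$
\sum_{j:X_j\subset A}\chi_j(R,t)\le I(M_A:A^c)_t .
$$

We sum over all $|\Lambda|$ cubes $A$ and apply Theorem 3.1. Each $X_j$ lies in at least $(R-\ell+1)^D\ge(R/\ell)^D$ cubes. Each bond belongs to $\partial A$ for exactly $2R^{D-1}$ cubes. By particle conservation, the sum of $\mathrm{tr}(\rho(s)(n_x+n_y+1))$ over all bonds is $D(2\bar n+1)|\Lambda|$. Thus

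$$
(R/\ell)^D\sum_j\chi_j(R,t)\le4\bar Jt\cdot2R^{D-1}\cdot D(2\bar n+1)|\Lambda| . \qquad ∎
$$

### 3.3 A short-time bound with a receding boundary, and how it implies Theorem 2.4

To gain from higher moments, we let the cube expand at a speed of order $q\log q$. Then essentially only occupations larger than $q$ can carry information across its surface.

We use the interaction picture with respect to $W$. Let $U_W(t)=\exp(-i\int_0^tW)$. We write $\tilde\rho(t)=U_W(t)^*\rho(t)U_W(t)$, and $\tilde I$ for the Holevo information in this picture. The distribution of the occupation numbers is the same in both pictures.

The terms of $W$ commute with one another. Conjugation by $U_W$ therefore enlarges supports by at most $k$, and (F1) gives

$$
I(M:B)_t\le\tilde I(M:B[k])_t . \tag{3.1}
$$

**Theorem 3.2.** *Let $p>1$. There are constants $c_0\in(0,1)$, $C_1$ and $C$, depending only on $D,\bar J,k,p$, with the following property. Let $q\ge2$, let $\lambda\ge C_1\log q$ be an integer, and let $0\le t_1-t_0\le c_0/q$. Let $A$ be a cube such that $A[\lambda]$ has side at most $R\le L/2$.*

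*For each $z\in\Lambda$, let $M^z$ label an ensemble of initial states. Suppose that all these ensembles have the same average $\rho$, and that (2.1) holds for $s\in[t_0,t_1]$. Then*

$$
\sum_z\tilde I\big(M^z:(A[\lambda]+z)^c\big)_{t_1}\le\sum_z\tilde I\big(M^z:(A+z)^c\big)_{t_0}+CC_p|\Lambda|\,(t_1-t_0)\,R^{D-1}q^{1-p}\log q .
$$

*Proof of Theorem 2.4 assuming Theorem 3.2.* Put $v=R/t$ and $q=c\,v/\log v$, with a small constant $c>0$. Divide $[0,t]$ into $N=\lceil tq/c_0\rceil$ equal steps, and let $\lambda=\lceil C_1\log q\rceil$. If $c$ is small and then $v_0$ is large, we have $q\ge2$ and $N\lambda\le R/8$.

Let $A_0$ be a cube of side $\lceil R/2\rceil$, and let $A_i=A_0[i\lambda]$. For large $v_0$, the side of $A_N$ is at most $R-k$.

Let $M^z$ be the tuple of those $M_j$ with $X_j\subset A_0+z$. As before, $\tilde I(M^z:(A_0+z)^c)_0=0$. Applying Theorem 3.2 in each step gives

$$
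\sum_z\tilde I\big(M^z:(A_N+z)^c\big)_t\le C|\Lambda|\,t\,R^{D-1}q^{1-p}\log q .
$$

If $X_j\subset A_0+z$, the sites at distance at least $R$ from $X_j$ are at distance more than $k$ from $A_N+z$. For large $v_0$, each $X_j$ lies in $A_0+z$ for at least $(R/4)^D$ values of $z$. By (3.1), (F1) and (F2), the left side above is at least $(R/4)^D\sum_j\chi_j(R,t)$. Hence

$$
\frac1{|\Lambda|}\sum_j\chi_j(R,t)\le Cv^{-1}q^{1-p}\log q\le C\Big(\frac{\log v}v\Big)^p . \qquad ∎
$$

## 4 Proof of Theorem 3.1

### 4.1 The entropy rate

Let $\sigma$ be a finite state and $B\subset\Lambda$. Purify $\sigma$ by a reference system, which we group with $B^c$. Write the purification in Schmidt form,

$$
\psi=\sum_i\sqrt{\mu_i}\,u_i\otimes u_i',\qquad\mu_i>0 .
$$

For a number-conserving self-adjoint operator $T$, define

$$
\Gamma_B(T,\sigma)=i\,\mathrm{tr}\big(T[\sigma,\log\sigma_B]\big)=i\sum_{j,l}\sqrt{\mu_j\mu_l}\,\log\frac{\mu_j}{\mu_l}\,\langle u_j\otimes u_j',\,T\,u_l\otimes u_l'\rangle . \tag{4.1}
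$$

The logarithm is taken on the support of $\sigma_B$. The last expression is linear in $T$ and symmetric between the two sides of the cut. It vanishes if $T$ acts on one side only, because then only the terms $j=l$ can survive.

If $\dot\sigma=-i[T(s),\sigma]$, then

$$
S(\sigma(s_1)_B)-S(\sigma(s_0)_B)=\int_{s_0}^{s_1}\Gamma_B(T(s),\sigma(s))\,ds . \tag{4.2}
$$

To see this, differentiate $-\mathrm{tr}\,(\sigma_B+\epsilon)\log(\sigma_B+\epsilon)$ on the finite-dimensional space that supports the evolution. The result is (4.1) with $\mu_j+\epsilon$ and $\mu_l+\epsilon$ inside the logarithm. This replacement only decreases the modulus of the logarithm, and

$$
\sqrt{\mu_j\mu_l}\,\big|\log(\mu_j/\mu_l)\big|\le|\mu_j-\mu_l|\le\mu_j+\mu_l .
$$

So (4.2) follows by dominated convergence as $\epsilon\to0$.

### 4.2 The rate of a hopping term

**Lemma 4.1.** *For $x\in B$ and $y\notin B$,*

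$$
|\Gamma_B(b_x^\dagger b_y+b_y^\dagger b_x,\sigma)|\le2\,\mathrm{tr}\big(\sigma(n_x+n_y+1)\big).
$$

*Proof.* Put $\alpha_{jl}=\langle u_j,b_x^\dagger u_l\rangle$ and $\beta_{jl}=\langle u_j',b_yu_l'\rangle$. By (4.1) and the elementary inequality above,

$$
|\Gamma_B|\le2\sum_{j,l}(\mu_j+\mu_l)|\alpha_{jl}||\beta_{jl}|\le\sum_{j,l}(\mu_j+\mu_l)\big(|\alpha_{jl}|^2+|\beta_{jl}|^2\big).
$$

By Bessel's inequality, $\sum_{j,l}\mu_j|\alpha_{jl}|^2\le\|b_x\psi\|^2$ and $\sum_{j,l}\mu_l|\alpha_{jl}|^2\le\|b_x^\dagger\psi\|^2$. These add up to $\mathrm{tr}(\sigma(2n_x+1))$. The terms with $\beta$ give $\mathrm{tr}(\sigma(2n_y+1))$ in the same way. ∎

*Proof of Theorem 3.1.* For $k=0$, the only terms of $H$ that act on both sides of the cut are the hopping terms on $\partial A$. For every finite initial state $\sigma$, (4.2) and Lemma 4.1 give

$$
|S(\sigma(t)_B)-S(\sigma_B)|\le2\bar J\int_0^t\sum_{\{x,y\}\in\partial B}\mathrm{tr}\big(\sigma(s)(n_x+n_y+1)\big)\,ds . \tag{4.3}
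$$

Take $B=A^c$, and apply (4.3) to each entropy in $I(M:B)=S(\rho_B)-\sum_m\pi_mS(\rho_{m,B})$. The right side of (4.3) is affine in $\sigma$. The two contributions therefore have the same bound, and the theorem follows. ∎

## 5 Proof of Theorem 3.2

In this section, constants depend only on $D,\bar J,k,p$.

### 5.1 The rate of a rarely active term

We use the following published result.

**Small incremental mixing** [16, 17]. *There is a universal constant $c_*$ such that, for all matrices $0\le F\le E$ with $E>0$, $\mathrm{tr}\,E=1$ and $\mathrm{tr}\,F=f$,*

$$
\|[F,\log E]\|_1\le c_*f\log(e/f).
$$

The next lemma follows the derivation of entangling bounds in [15, 16], while keeping track of the probability that the term acts.

**Lemma 5.1.** *Let $Y'$ be a set on one side of the cut between $B$ and $B^c$. Let $\Pi$ be a projection of finite rank $K$ on the Fock space of $Y'$, and let $P=\mathrm{tr}(\sigma\Pi)$. Suppose that $T=\Pi T\Pi$ is bounded and acts only on $Y'$ and on the other side. Then*

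$$
|\Gamma_B(T,\sigma)|\le c_*\|T\|\,P\log(eK^2/P).
$$

*Proof.* By the symmetry of (4.1), we may assume that $Y'\subset B^c$. In the opposite case, $B^c$ together with the reference system plays the role of $B$.

Let $F=\Pi\sigma_{Y'\cup B}\Pi$ and $E=(\Pi/K)\otimes\sigma_B$. Since $\Pi$ commutes with $\log\sigma_B$,

$$
\Gamma_B(T,\sigma)=i\,\mathrm{tr}(T[F,\log E]).
$$

Averaging $F$ over the $K^2$ Weyl unitaries on the range of $\Pi$ gives $(\Pi/K)\otimes\mathrm{tr}_{Y'}F$, which is at most $E$. One of these unitaries is the identity, so $F/K^2\le E$. Apply small incremental mixing to $F/K^2$, on the support of $E$. ∎

**Lemma 5.2.** *Let $T$ be bounded, self-adjoint, supported on $Y$ and commuting with $n_Y$. Suppose that $T$ vanishes where $n_Y>b$, for some $b\ge2$.*

*(i) We have $|\Gamma_B(T,\sigma)|\le C\|T\|\,|Y|\log b$.*

*(ii) Suppose in addition that $T$ vanishes where $n_Y\le a$, with $1\le a\le b$, and that $T$ changes $n_{Y\cap B}$ by at most $a/4$. Then*

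$$
|\Gamma_B(T,\sigma)|\le C\|T\|\,|Y|\log b\cdot a^{-p}\,\mathrm{tr}\big(\sigma(1+n_Y^p)\big).
$$

*Proof.* For (i), apply Lemma 5.1 with the projection onto $n_{Y\setminus B}\le b$. Its rank is at most $(b+1)^{|Y|}$.

For (ii), let $\Pi$ project onto $a/4<n_{Y\setminus B}\le b$. Split $T=T_1+T_2$ with $T_1=\Pi T\Pi$. A nonzero matrix element of $T_2$ connects two configurations, at least one of which has $n_{Y\setminus B}\le a/4$. Both then have $n_{Y\setminus B}\le a/2$, and hence $a/2<n_{Y\cap B}\le b$.

So Lemma 5.1 applies to $T_1$ and to $T_2$, with projections on opposite sides of the cut. In both cases Markov's inequality gives $P\le(4/a)^p\,\mathrm{tr}(\sigma n_Y^p)$. We conclude by using $P\log(1/P)\le P\log(a^p)+a^{-p}$. ∎

### 5.2 Expansion around the truncated dynamics

In the interaction picture the generator is $\sum_eh_e(s)$, summed over bonds $e=\{x,y\}$, where

$$
h_e=J_{xy}\,U_W^*(b_x^\dagger b_y+b_y^\dagger b_x)U_W .
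$$

The term $h_e$ is supported on $Z_e=e[k]$. It moves one particle across $e$, and its matrix elements differ from those of the hopping term only by phases.

Put $a_\nu=2^\nu q$, and decompose $h_e=\sum_{\nu\ge0}h_e^\nu$ with

$$
h_e^0=h_e\mathbf 1(n_{Z_e}\le q),\qquad h_e^\nu=h_e\mathbf 1(a_\nu/2<n_{Z_e}\le a_\nu)\quad(\nu\ge1).
$$

These operators are self-adjoint, and $\|h_e^\nu\|\le\bar Ja_\nu$. Let $V(s',s)$ be the propagator generated by $\sum_eh_e^0$, or by the same sum over any subset of the bonds.

**Lemma 5.3.** *Let $s\in[t_0,t_1]$ and $g_e^\nu=V(t_1,s)h_e^\nu(s)V(t_1,s)^*$. Let $Y_{e,r}=Z_e[(2k+1)r]$. Write $\sum_r'$ for the sum over those integers $r\ge0$ for which $Y_{e,r}$ meets both $B$ and $B^c$. If $c_0$ is small enough, then for every finite state $\sigma$,*

$$
|\Gamma_B(g_e^0,\sigma)|\le Cq\log q\,{\sum_r}'\,2^{-r}, \tag{5.1}
$$

$$
\sum_{\nu\ge1}|\Gamma_B(g_e^\nu,\sigma)|\le Cq^{1-p}\log q\,{\sum_r}'\,2^{-r}\sum_{x\in Y_{e,r}}\mathrm{tr}\big(\sigma(1+n_x)^p\big). \tag{5.2}
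$$

*Proof.* Expand $g_e^\nu$ in its Dyson series. The terms of order $r$ are time-ordered integrals of the self-adjoint operators

$$
T=(-i)^r[h_{e_r}^0,[\dots,[h_{e_1}^0,h_e^\nu]\dots]] .
$$

Such a term vanishes unless each $Z_{e_i}$ meets the union of the previous supports. This leaves at most $C^rr!$ sequences of bonds. The time integral contributes $(t_1-s)^r/r!$, and $\|T\|\le(2\bar Jq)^r\bar Ja_\nu$. For small $c_0$, the sum of the integrated norms at order $r$ is therefore at most $4^{-r}\bar Ja_\nu$.

Let $Y$ be the union of the supports in $T$. Then $Y\subset Y_{e,r}$ and $|Y|\le C(r+1)$. The rate of $T$ is zero unless $Y_{e,r}$ meets both sides of the cut.

The operator $T$ is a sum of products of $r+1$ factors. Each factor commutes with $n_Y$, moves one particle, and acts only if its own support holds at most $a_\nu$ particles. Hence $T$ vanishes where

$$
n_Y>b:=(r+1)(a_\nu+r).
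$$

Note that $\log b\le C(r+1)\log a_\nu$. For $\nu=0$, Lemma 5.2(i) now gives (5.1).

Let $\nu\ge1$ and $a=a_\nu/2$. Because of the factor $h_e^\nu$, the operator $T$ also vanishes where $n_Y\le a$. If $r+1\le a/4$, we apply Lemma 5.2(ii). Otherwise we apply Lemma 5.2(i) and use $1\le(4(r+1)/a)^p$. In both cases, since $n_Y^p\le|Y|^{p-1}\sum_{x\in Y}n_x^p$,

$$
|\Gamma_B(T,\sigma)|\le C\|T\|(r+1)^C\,a_\nu^{-p}\log a_\nu\sum_{x\in Y_{e,r}}\mathrm{tr}\big(\sigma(1+n_x)^p\big).
$$

Finally, $4^{-r}(r+1)^C\le C'2^{-r}$, and $\sum_{\nu\ge1}a_\nu^{1-p}\log a_\nu\le Cq^{1-p}\log q$ because $p>1$. This proves (5.2). ∎

### 5.3 Proof of Theorem 3.2

Put $A_z=A+z$ and $B_z=(A[\lambda]+z)^c$. We compare the true evolution on $[t_0,t_1]$ first with the truncated one, and then with a truncated evolution that is cut along the boundary of $A_z$.

*Step 1: Removing large occupations.* Let $V$ be generated by the terms $h_e^0$ on all bonds. It does not depend on $z$. Consider

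$$
\sigma(s)=V(t_1,s)\tilde\rho(s)V(t_1,s)^*,
$$

and define the conditional states $\sigma_m(s)$ in the same way. At $s=t_1$ this is the true state. At $s=t_0$ it is the result of the truncated evolution. Its generator is $\sum_e\sum_{\nu\ge1}g_e^\nu$.

We first check that $\sigma(s)$ obeys the moment bound. Let $Q=\sum_x(1+n_x)^p$. For $e=\{x,y\}$, the commutator $[h_e^0,Q]$ has at most two nonzero matrix elements in each row. Each is bounded by $C((1+n_x)^p+(1+n_y)^p)$. The Schur test then gives $\pm i[\sum_eh_e^0,Q]\le CQ$. By Gronwall's inequality and (2.1),

$$
\mathrm{tr}(\sigma(s)Q)\le CC_p|\Lambda| .
$$

Now apply (4.2) and (5.2) to each entropy in the Holevo information of $M^z$ in $B_z$. The right side of (5.2) is affine in the state. After averaging over $M^z$, it involves only $\sigma(s)$, which does not depend on $z$.

Next we sum over $z$ and $e$. If the box $Y_{e,r}$ meets both $B_z$ and its complement, it contains a bond of $\partial B_z$. For fixed $e$ and $r$, this happens for at most $C(r+1)^DR^{D-1}$ values of $z$. Moreover, each site belongs to $Y_{e,r}$ for at most $C(r+1)^D$ bonds $e$. Replacing the true evolution by $V$ therefore changes the sum over $z$ of the Holevo informations by at most

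$$
CC_p|\Lambda|\,(t_1-t_0)\,R^{D-1}q^{1-p}\log q . \tag{5.3}
$$

*Step 2: Cutting the truncated evolution.* Fix $z$. Let $V'$ be generated by those $h_e^0$ whose support lies in $A_z$ or in $A_z^c$. At most $CR^{D-1}$ terms are omitted.

We interpolate between the evolutions $V$ and $V'$ through $V'(t_1,s)V(s,t_0)$. The generator is the sum of the omitted terms, conjugated by $V'(t_1,s)$. The support of an omitted term meets $A_z$. Hence $Y_{e,r}$ can meet $B_z$ only if $(2k+1)(r+1)>\lambda$.

By (4.2) and (5.1), the Holevo information in $B_z$ changes by at most

$$
C(t_1-t_0)R^{D-1}q\log q\cdot2^{-\lambda/(2k+1)} .
$$

If $C_1$ is large enough, the last factor is at most $q^{-p}$. Since $C_p\ge1$, the sum over $z$ is again bounded by (5.3).

*Step 3: The cut evolution.* The unitary $V'$ is a product of a unitary on $A_z$ and a unitary on $A_z^c$. It therefore preserves the Holevo information in $A_z^c$. Since $B_z\subset A_z^c$, the information in $B_z$ after the evolution $V'$ is at most $\tilde I(M^z:A_z^c)_{t_0}$, by (F1).

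Combining the three steps proves the theorem. ∎

## 6 Conclusions

Translation invariance forces a linear light cone for signals in the Bose–Hubbard model, provided the initial state has some local randomness. No assumption on the dimension or on the on-site interaction is needed. Repulsion, which determines the shape of the cone in [2], here affects only the decay outside it.

The examples below show that this is a property of signals, and not of operator growth. In a translation-invariant system with time-dependent interactions, the trace norm of the commutator can be of order one far outside the linear cone, while its expectation is small. In this class, the distinction raised in [2] is therefore real.

Two problems remain. The first is the pure Mott state of the static standard model. By Proposition A.2, a solution must use more than symmetry and moment bounds. The second is the extension of Theorem 1.1 to quenches from interacting Gibbs states at nonzero hopping, without added defects.

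## Appendix A. Examples: optimal tails, and the need for randomness

The examples use a variant of the Bose-enhanced gates of [7]. We store the layout of the circuit in the state, so that the Hamiltonian is translation invariant.

### A.1 Gates

Take $J=1$, and let $L$ be a multiple of $4$. Write $n_x=3a_x+s_x$ with $s_x\in\{0,1,2\}$, and call $a_x$ the *label* of $x$. A configuration is *legal* if all $s_x\in\{0,1\}$; then $s_x$ is a bit.

We use label patterns in which the label determines $x$ modulo $4$. The number of distinct labels is bounded by a constant depending only on $D$. The bonds that carry a given pair of labels $a,a'$ are then disjoint.

Choose a function $c$ on these labels, with values in $10\mathbb N$, such that $c(a)=c(a')$ and $c$ is otherwise injective. Extend it by zero, and let $\gamma\gg\max c$. Consider the on-site interaction

$$
W=g\sum_x\big(\gamma\mathbf 1(s_x=2)+c(a_x)\mathbf 1(s_x=1)\big).
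$$

Our states have bounded particle number. As $g\to\infty$, degenerate perturbation theory shows that the evolution approaches the one in which only hops that preserve $W$ are kept, up to diagonal phases. The convergence is uniform on bounded time intervals.

From a legal configuration, the only such hops exchange the bits on the bonds with labels $a,a'$. Their amplitude is $\Omega=\sqrt{(3a+1)(3a'+1)}$. After time $\pi/(2\Omega)$, these bits have been swapped. Taking $c$ injective freezes all bits.

We also need a controlled swap. Add to $W$ the nearest-neighbour term

$$
g\sum_x\mathbf 1(n_x=3a+1)\,\mathbf 1(s_{x+e_2}=0).
$$

When $x+e_2$ is not the swap partner of $x$, this blocks the swap unless the bit at $x+e_2$ equals $1$. It creates no new resonances, because distinct values of $c$ differ by at least $10$.

A layer of swaps on all even, or all odd, bonds in one direction consists of a bounded number of these gates. After $R$ alternating layers, every bit has moved exactly $R$ sites, provided $L\ge4R$. If the labels involved are at least $q$, this takes time at most $CR/q$.

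In both examples we compute in the limit $g\to\infty$, and then take $g$ large and finite.

### A.2 The tails are optimal

**Proposition A.1.** *Let $p\ge1$. There are $c,C_p>0$ such that the following holds for all $t\ge1$ and integers $R\ge t$. There exist a torus, a translation-invariant Hamiltonian with $k=0$, and a translation-invariant noisy preparation satisfying (2.1), for which $\chi_j(R,t)\ge c(t/R)^p$ for every site $j$.*

*Proof.* Let $q=\lceil CR/t\rceil$ with a large constant $C$. Take a $4$-periodic pattern with labels in $[q,q+4^D)$ and all bits equal to $0$. With probability $q^{-p}$, prepare a uniformly random translate of this pattern. Otherwise prepare the vacuum. This defines $\omega$.

At each site, with probability $1/2$, apply the unitary that flips the bit if the label is at least $q$. Then run $R$ alternating layers of swaps, which takes time at most $t$. The moment bound (2.1) holds with a constant independent of $q$.

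A distant observer can see whether the pattern is present. If it is, the labels reveal where the bit from site $j$ has gone. Hence $\chi_j\ge q^{-p}\log2$ in the limit $g\to\infty$. ∎

Thus Theorem 2.3 is sharp up to a constant, and Theorem 2.4 is sharp up to the logarithm.

### A.3 Pure backgrounds and the trace norm

**Proposition A.2.** *Let $D\ge2$ and $p>1$. There are $c,C_p>0$ such that, for arbitrarily large $t$, there exist the following objects:*

- *a torus and a translation-invariant Hamiltonian with $k=1$;*
- *a translation-invariant state $\omega$;*
- *a self-adjoint unitary $\tilde O$ at the origin;*
- *a self-adjoint unitary $O$ supported at distance $R\ge c\,t^{1+1/p}$ from the origin.*

*Let $\rho$ be obtained from $\omega$ by applying the translates of $\tilde O$ independently with probability $\delta\in[0,1)$. Then (2.1) holds, and:*

*(i) for $\delta=0$, we have $\mathrm{tr}\big((\rho-\tilde O\rho\tilde O)O(t)\big)\ge1$;*

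*(ii) for every $\delta$, we have $\|\rho[O(t),\tilde O]\|_1\ge1$.*

For fixed $\delta>0$, Theorem 2.4 and (F3) apply to the same example. They show that the expectation $\mathrm{tr}(\rho[O(t),\tilde O])$ is at most $o(1)$ in modulus as $t\to\infty$; in the limit $g\to\infty$ it vanishes. They also show that the difference in (i) tends to zero.

*Proof.* Let $m$ be a large multiple of $4$. Put $q=\lceil m^{1/p}\rceil$ and $R=mq$, and let $L\ge4R$ be a multiple of $m$.

Sites with $x_2\equiv0$ or $x_2\equiv1\pmod m$ are *heavy*, with labels between $q$ and $q+2\cdot4^D$. Those of the first kind carry the bit $0$, and we call them *output sites*. Those of the second kind carry the bit $1$. All other sites are *light*, with labels at most $4^D$ and bit $0$. The labels distinguish the three kinds of site.

Let $\omega$ be the uniform mixture of the translates of this configuration. Let $\tilde O$ flip the bit at the origin if its label is light, and act trivially otherwise. A fraction $2/m$ of the sites is heavy, so (2.1) holds with a constant independent of $m$.

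Consider a column of $m-2$ consecutive light sites in direction $2$. A round of two alternating layers of swaps among light sites permutes its bits by a single cycle of length $m-2$. After each round, swap the two heavy bits below the column, controlled by the lowest light bit. After $m-2$ rounds, each light bit has served as the control exactly once. The output site then holds the parity of the column.

Next, move the output bits by $R$ sites in direction $1$. The total time is $t\le C(m+R/q)\le C'm$. We may idle so that $t=C'm$, and then $R\ge c\,t^{1+1/p}$.

Let $O=\prod_yf(n_y)$, where the product runs over the sites at distance at least $R$ from the origin. Here $f(n)=-1$ if $n$ encodes an output site with bit $1$, and $f(n)=1$ otherwise.

Suppose that the origin is light, which has probability $1-2/m$. Flipping its bit flips exactly one output bit, and this bit ends at distance at least $R$. So on these configurations $O(t)$ is diagonal and anticommutes with $\tilde O$. On the other configurations $\tilde O$ acts trivially. For $\delta=0$, moreover, all output bits remain $0$, so $O(t)=1$ on the support of $\rho$.

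Since $\rho$ is diagonal, the quantities in (i) and (ii) both converge to $2(1-2/m)$ as $g\to\infty$. ∎
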